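# Active colloidal engines reach the feedback limit of power without any measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-propelled tracer delivers work when its trap is varied periodically. We optimize the output power over all trap shapes and driving speeds, for protocols fixed in advance. Without thermal noise, the optimum equals the power available to an observer who knows the self-propulsion at every instant. It is approached by a static harmonic trap carrying small travelling ripples, and the same family of traps traces out the exact power–efficiency frontier. For the isothermal engine driven by cycles of persistence, we obtain the optimal power in closed form at any coupling to the bath. It is exactly four times the optimum over harmonic traps. With thermal noise and constant activity, we determine the optimal power in $d\ge2$ dimensions to within a factor $1-1/d$.

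---

A single colloid in a time-dependent trap can act as the working substance of an engine [1]. Such engines have been run in thermal solvents [2] and in bacterial suspensions [3], and stochastic thermodynamics assigns them a work for cycles of any duration [4]. When the colloid is self-propelled, the operator has a second resource besides heat, and one would like to know how much power it can supply.

Martin, Nardini, Cates and Fodor [5] addressed this question for harmonic traps with linear ramps of stiffness. Their Engine A cycles the temperature at fixed persistence and was found to be less powerful than its passive version. Their Engine B cycles the persistence at fixed temperature and has an optimum, which they located numerically. Later work described harmonic engines through an effective temperature [6], designed cycles which act only on the boundaries of an active fluid [7], and formulated a second law [8]. Protocols have since been optimized by response theory, geometric methods and numerical control [9–11], in each case over a few parameters of a prescribed potential. Ratchets, which work against a steady load, have been optimized as well [12,13].

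The benchmark for these devices comes from feedback control. An observer who knows the self-propulsion force $\mathbf f$ can oppose it with $-\mathbf f/2$ and collect the power $\langle\mathbf f^2\rangle/4\gamma$, where $\gamma$ is the friction. Cocconi, Knight and Roberts [14] showed that if only the trajectory is observed, $\mathbf f$ must be replaced by its posterior mean. To our knowledge, the schemes which approach these values for a single particle all rely on measurements [14,15]. Related engines use positional feedback [16] or an auxiliary degree of freedom which senses the propulsion [17]. How much is lost when the operator observes nothing has remained open.

In this Letter, we answer this question for the effective tracer dynamics of [5], with a trap $U(\mathbf x,t)$ of arbitrary shape in $d$ dimensions:

$$
\gamma\dot{\mathbf x}=-\nabla U+\mathbf f+\sqrt{2\lambda T}\,\boldsymbol\xi,
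\qquad
\tau\dot{\mathbf f}=-\mathbf f+\sqrt{2T}\,\boldsymbol\zeta .
\tag{1}
$$

Here $\boldsymbol\xi$ and $\boldsymbol\zeta$ are independent unit white noises, $\lambda\ge0$ measures the coupling to the bath, and $\gamma=1+\lambda$. The temperature $T$ and the persistence $\tau$ are constant or periodic, and are bounded between positive values. The force $\mathbf f$ is in its periodic regime, and $\mathbf x(0)$ is an independent Gaussian variable.

The trap is deterministic, periodic and piecewise smooth in time, and smooth in space with derivatives of polynomial growth. We require $\mathbf x\cdot\nabla U\ge a\mathbf x^2-b$ for some $a>0$ and $b$, so that all moments of $\mathbf x$ stay bounded. The power is $\mathcal P=-\overline{\langle\partial_tU\rangle}$, jumps included, where the bar is a long-time average. Our upper bounds hold for the upper limit of this average, and our lower bounds for its lower limit. As in [5], the cost of sustaining or switching the activity is not counted.

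We establish three results. First, for $\lambda=0$, in every dimension and for every cycle of $T$ and $\tau$,

$$
\sup_U\mathcal P=\tfrac14\,\overline{\langle\mathbf f^2\rangle}.
\tag{2}
$$

Nothing is lost by giving up measurements. Second, for Engine B with any $\lambda$, optimizing over all persistence cycles with $\tau\ge\tau_{\rm m}$ gives

$$
\sup_{\text{harmonic traps}}\mathcal P=\frac{dT}{16\gamma\tau_{\rm m}},
\qquad
\sup_{\text{all traps}}\mathcal P=\frac{dT}{4\gamma\tau_{\rm m}},
\tag{3}
$$

where harmonic means $U=\kappa(t)\mathbf x^2/2$. Third, at constant $T$ and $\tau$ and for any $\lambda$,

$$
(d-1)\,p_*\le\sup_U\mathcal P\le d\,p_*,
\qquad
p_*=\frac{T\big(\sqrt{1+\lambda}-\sqrt\lambda\big)^2}{4\gamma\tau}.
\tag{4}
$$

The upper bounds follow from familiar energy balances. Our main contribution is the construction of traps which give the lower bounds.

We begin with the energy balances. For $\lambda=0$, the mean energy is bounded, so that

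$$
\mathcal P=\overline{\langle\mathbf f\cdot\dot{\mathbf x}\rangle}-\overline{\langle\dot{\mathbf x}^2\rangle}.
\tag{5}
$$

The first term is the active power $\mathcal P_{\rm ac}$, and $\eta=\mathcal P/\mathcal P_{\rm ac}$ is the active efficiency of [12]. The Cauchy–Schwarz inequality gives $\mathcal P_{\rm ac}^2\le\overline{\langle\mathbf f^2\rangle}\,(1-\eta)\mathcal P_{\rm ac}$. Any engine with positive output therefore obeys

$$
\mathcal P\le\eta(1-\eta)\,\overline{\langle\mathbf f^2\rangle}.
\tag{6}
$$

For $\lambda>0$ and constant $T$, we use the current velocity, as is customary for passive systems [18]. Set $\theta=\lambda T/\gamma$, and let $\mathbf m(\mathbf x,t)$ be the mean of $\mathbf f$ at given position. The tracer density obeys $\partial_t\rho=-\nabla\cdot(\rho\mathbf v)$, with $\gamma\mathbf v=-\nabla U+\mathbf m-\theta\nabla\ln\rho$. Hence $\langle\mathbf v\cdot\nabla U\rangle=\langle\mathbf m\cdot\mathbf v-\gamma\mathbf v^2\rangle+\theta\dot H$, where $H$ is the Shannon entropy of $\rho$. The left side averages to $\mathcal P$, and $H$ is bounded above because $\langle\mathbf x^2\rangle$ is. Completing the square yields

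$$
\mathcal P\le\frac{\overline{\langle\mathbf m^2\rangle}}{4\gamma}\le\frac{\overline{\langle\mathbf f^2\rangle}}{4\gamma}.
\tag{7}
$$

Saturating (6) requires $\dot{\mathbf x}\simeq\alpha\mathbf f$ with $\alpha=1-\eta$. The trap must thus oppose a random force of which the operator knows nothing. Since the Cartesian components can be driven separately, we take $d=1$, and we treat all quantities as dimensionless.

Fix $\alpha\in(0,1)$, a force scale $R\ge2$ and an integer $n$. Introduce thresholds $\varphi_k=k\Delta$, with $|k|\le n$ and $\Delta=R/n$, and velocities $v_k=\alpha\varphi_k$. Let $\chi$ be smooth and of period one, with $0\le\chi\le1$ and $\chi(0)=1$, and let it vanish at distance $w<1/2$ or more from the integers. Consider the force

$$
G(X,s)=3R-\sum_{k=-n}^n\big[3R+(1-\alpha)\varphi_k\big]\,\chi(X-v_ks).
\tag{8}
$$

It has period $1/(\alpha\Delta)$ in $s$. Write $G=B-\partial_X\Phi$, where $B$ is the spatial mean of $G$ and $\Phi$ is a sum of $2n+1$ periodic travelling waves. Our trap is

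$$
U(x,t)=\tfrac12\kappa x^2-Bx+\ell\,\Phi(x/\ell,\,t/\ell).
\tag{9}
$$

This is a fixed harmonic well plus ripples, whose wavelength and amplitude are both proportional to $\ell$.

The force (8) pushes the tracer to the right against several combs of narrow moving barriers. Comb $k$ stops the tracer if its propulsion is below $\varphi_k$, and lets it through otherwise. A tracer held by one comb is picked off by any slower comb which is also able to stop it. It therefore ends up on the slowest such comb, whose velocity is close to $\alpha f$. Superposed travelling potentials are a known means of sorting particles [19], and velocity locking is familiar in driven colloids [20]. Here we need control of the instantaneous velocity, since (5) penalizes its fluctuations.

To make this precise, let $[\,\cdot\,]_S$ denote the average over $0\le s\le S$. We claim that for any $\varepsilon>0$ one can choose $n$, $w$ and a multiple $S$ of the period such that every solution of $X'=\varphi+G(X,s)$, with constant $|\varphi|\le R$, satisfies

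$$
\big[(X'-\alpha\varphi)^2\big]_S\le\varepsilon^2 .
\tag{10}
$$

We first bound the mean velocity from above. Let $\varphi_k$ be the smallest threshold with $\varphi_k\ge\varphi$. All terms in the sum (8) are nonnegative, so $\varphi+G\le\varphi-(1-\alpha)\varphi_k\le v_k$ at the centres of comb $k$, wherever the other combs are. The tracer cannot overtake these centres, which gives

$$
[X']_S\le\alpha\varphi+\Delta+1/S.
\tag{11}
$$

We next show that the tracer is rarely *slow*, meaning $X'<\alpha\varphi-\Delta$. Call a time *crowded* if barriers of two different combs touch. Each pair of combs does so during a fraction at most $4w$ of the time. The uncrowded times of one period form a number of intervals which is bounded independently of $w$.

Suppose that the tracer is slow at some instant of an uncrowded interval. Outside the barriers $X'\ge2R$, so it lies inside a barrier of some comb $j$. There $X'\ge\varphi-(1-\alpha)\varphi_j$, so being slow forces $\varphi_j>\varphi$. The relative position $Y=X-v_js$ then has $Y'<-\Delta$. Inside this barrier, $Y$ obeys an autonomous equation whose right side is positive at both edges. Hence $Y$ lies between two zeros of the right side, stays between them throughout the interval, and decreases monotonically. Since the barrier has width $2w$, the tracer is slow for a time at most $2w/\Delta$ in this interval.

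Crowded and slow times thus make up a fraction $O(w)$, at fixed $\alpha$, $R$ and $n$. Using $|y|=y+2\max(-y,0)$ and (11), we get $[\,|X'-\alpha\varphi|\,]_S\le3\Delta+1/S+O(w)$. At uncrowded times $|G|\le3R$, so $|X'-\alpha\varphi|\le4R$. It follows that

$$
\big[(X'-\alpha\varphi)^2\big]_S\le4R\,(3\Delta+1/S)+O(w).
$$

Taking $n$ large, then $w$ small, then $S$ large proves (10).

For small $\ell$, this sorting is much faster than the evolution of $f$. For small $\kappa$, the force $\kappa x$ is negligible although it keeps the tracer confined. Section A of the Supplemental Material proves both statements, and shows that the traps (9) achieve

$$
\mathcal P\to\alpha(1-\alpha)\,\overline{\langle\mathbf f^2\rangle},
\qquad
\eta\to1-\alpha .
\tag{12}
$$

Every point of the frontier (6) is thus approached, and $\alpha=1/2$ gives (2). The proof also covers run-and-tumble and active Brownian particles.

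For Engine A at $\lambda=0$, with temperatures up to $T_{\rm H}$, the optimal power is therefore $dT_{\rm H}/4\tau$. It is approached with no cooling branch, in conditions where a passive engine yields no work. The disadvantage of constant activity found in [5] is thus specific to the traps and cycles considered there.

We now turn to Engine B, starting with harmonic traps. As in the passive case [21], it is convenient to use the width $\sigma=\langle\mathbf x^2\rangle^{1/2}$. With $u=\langle\mathbf x\cdot\mathbf f\rangle/\sigma$, eq. (1) gives $\gamma\sigma\dot\sigma=-\kappa\sigma^2+u\sigma+d\theta$. The correlation $\langle\mathbf x\cdot\mathbf f\rangle$ is nonnegative, because it obeys a linear relaxation equation with source $\langle\mathbf f^2\rangle/\gamma$. Moreover $\langle\mathbf f^2\rangle$ relaxes towards $dT/\tau$, so it never exceeds $u_{\rm M}^2=dT/\tau_{\rm m}$. Hence $0\le u\le u_{\rm M}$. Since $\dot\sigma$ and $\dot\sigma/\sigma$ average to zero,

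$$
\mathcal P=\overline{\kappa\sigma\dot\sigma}
=\overline{(u-u_{\rm M}/2)\,\dot\sigma-\gamma\dot\sigma^2}
\le\frac{u_{\rm M}^2}{16\gamma}.
\tag{13}
$$

This bound applies in particular to the optimum found in [5]. Section B gives a cycle which approaches it. The cycle uses hyperbolic ramps of stiffness, with persistence $\tau_{\rm m}$ during compression and a much larger persistence $\tau_{\rm M}$ during expansion. The factor four between (7) and (13) arises because $u$ cannot change sign, so the propulsion never assists the compression.

For general traps, (7) gives the upper bound in (3). To approach it, we use a short stage at $\tau_{\rm m}$ to prepare a force of variance $T/\tau_{\rm m}$, and a long stage at $\tau_{\rm M}$ to hold it nearly constant. This is possible because $\mathbf f$ is continuous when $\tau$ is switched, as in the moment equations of [5]. The ripples (9) can then have a wavelength so large that thermal noise does not affect the sorting. Section A treats this case too, which completes (3).

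At constant persistence and $\lambda>0$, thermal noise cannot be avoided in this way. The position is a function of $\mathbf x(0)$ and of the past of the signal $\mathbf f+\sqrt{2\lambda T}\boldsymbol\xi$. By the Kalman–Bucy theorem [22], the variance $\Sigma$ of one component of $\mathbf f$, conditioned on this past, obeys

$$
\dot\Sigma=-\frac{2\Sigma}{\tau}+\frac{2T}{\tau^2}-\frac{\Sigma^2}{2\lambda T}.
$$

It converges to $(2T/\tau)\big(\sqrt{\lambda(1+\lambda)}-\lambda\big)$. Conditioning on the position alone gives $\langle\mathbf m^2\rangle\le d\,(T/\tau-\Sigma)$, and (7) yields the upper bound in (4). This is the posterior-mean bound of [14], evaluated for the present model. The asymptotic expansions given there for this model have the same scalings but different prefactors, and we do not use them.

The lower bound in (4) uses one coordinate of the tracer as a memory. This coordinate is held in one of many closely spaced wells, and the index of the well fixes the centre of a harmonic trap for the other $d-1$ coordinates. Shearing the wells updates the index according to these coordinates, although the potential is prescribed in advance. As the spacing shrinks, the only remaining cost is that of erasing the memory. Section C shows that each of the other coordinates then delivers a net power arbitrarily close to $p_*$. Treating a demon's memory as a mechanical coordinate, and paying for its erasure, is an established idea [23,24]. Here the memory is the tracer itself, and no auxiliary system is needed.

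In this Letter, we have shown that a predetermined trap can extract as much power from an athermal active particle as an ideal feedback controller. We have also found the exact optimum of Engine B, and bracketed the optimum at constant activity with thermal noise. These values are suprema, and we have not optimized the resolution or the cycle time needed to approach them. For $\lambda>0$, the traps used for (3) have vanishing curvature, in keeping with the adiabatic elimination of the bath in [5]. Those used for (4) are sharp, so (1) should then be read as a model with ordinary white thermal noise. Three questions remain open: closing the gap in (4), whose lower bound is trivial for $d=1$, optimizing Engine B at a fixed ratio $\tau_{\rm M}/\tau_{\rm m}$, and treating temperature cycles at $\lambda>0$.

## Supplemental Material

We divide $t$, $\tau$ and $T$ by $\gamma$. The friction becomes one, the thermal noise becomes $\sqrt{2\theta}\,\boldsymbol\xi$ with $\theta=\lambda T$, the ratio $T/\tau$ is unchanged, and powers are multiplied by $\gamma$. We write $\|y\|_p=\langle|y|^p\rangle^{1/p}$. All moment estimates refer to late times.

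### A. Power of the rippled trap

We treat one component. We use only three properties of $f$: its eighth moment is bounded, it is uniformly continuous in mean square, and its conditional mean given the past decays at rate $1/\tau(t)\ge1/\tau_{\rm M}$.

Take $\varepsilon=R^{-7}$ in (10). By choosing $w$ small enough and then $S$ large enough, we also ensure

$$
\big[\sup_XG^2\big]_S\le(4R)^2,
\qquad
2\sup|\Phi|\le\varepsilon S.
\tag{S1}
$$

Divide time into blocks of length $\delta=\ell S$, starting at $t_j=j\delta$. Set $q=\kappa x$, and let a subscript $j$ denote values at $t_j$. Define

$$
\nu=\sup_j\frac1\delta\int_{t_j}^{t_{j+1}}\|f-f_j\|_2\,dt+\sqrt{\theta/\ell}+\sqrt{\kappa(\delta+\tau_{\rm M}+\theta)},
$$

and assume $\nu\le1$. Double brackets denote an average over noises and blocks. Constants $c$ depend only on $\alpha$ and on the bound on $\langle f^8\rangle$. Constants $C$, and those implied by $O(\cdot)$, may also depend on $G$ and $S$. We prove that

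$$
\big|\mathcal P-\alpha(1-\alpha)\langle\!\langle f_j^2\rangle\!\rangle\big|\le cR^{-3/4}+C\nu^{1/4}.
\tag{S2}
$$

*Freezing the force.* The variable $q$ is an exponential average, at rate $\kappa$, of $f+G+\sqrt{2\theta}\xi$. By (S1), and since $\kappa\delta\le1$ and $\kappa\theta\le1$, we have $\|q\|_4\le cR$. Within a block, $\|q-q_j\|_2\le C\nu$.

Let $X_j$ solve $X_j'=f_j-q_j+G(X_j,s)$ with $X_j(0)=x_j/\ell$. In the variables $x/\ell$ and $s=(t-t_j)/\ell$, the thermal noise has amplitude $\sqrt{2\theta/\ell}$. Grönwall's inequality gives

$$
\Big\|\sup_{0\le s\le S}\big|x(t_j+\ell s)/\ell-X_j(s)\big|\Big\|_2\le C\nu.
\tag{S3}
$$

Let $\psi(q)$ be $1$, $q$ or $\tanh q$. Over one block, a primitive of $\psi$ changes by $\psi(q_j)(q_{j+1}-q_j)$, up to a remainder of mean $O(\kappa^2\delta^2)$. These changes average to zero over many blocks. Dividing by $\kappa\delta$ and using (S3), we obtain

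$$
\langle\!\langle\psi(q_j)\,[X_j']_S\rangle\!\rangle=O(\nu).
\tag{S4}
$$

*Work.* The instantaneous output is $-\partial_s\Phi(x/\ell,t/\ell)$. This function is Lipschitz, so by (S3) it can be evaluated along $X_j$ with an error $O(\nu)$. Along $X_j$,

$$
-\partial_s\Phi=-\frac{d\Phi}{ds}+(B+f_j-q_j-X_j')\,X_j' .
$$

The total derivative contributes at most $\varepsilon$, by (S1). The terms in $B$ and $q_j$ are controlled by (S4). Thus

$$
\big|\mathcal P-\langle\!\langle[(f_j-X_j')X_j']_S\rangle\!\rangle\big|\le\varepsilon+C\nu.
\tag{S5}
$$

*The force $q$ is small.* Take $\psi=\tanh$, and write $\psi_j=\psi(q_j)$. Itô's formula gives $d\langle\psi(q)f\rangle/dt=-\langle\psi(q)f\rangle/\tau+O(\kappa)$. Hence $|\langle\psi_jf_j\rangle|\le C\kappa\tau_{\rm M}\le C\nu$.

At a fixed starting point, $[X']_S$ is nondecreasing in $\varphi$, by comparison of solutions. Since $\psi_j$ lies between $0$ and $q_j$, replacing the force $f_j-q_j$ by $f_j-\psi_j$ can only increase $\psi_j[X_j']_S$. We apply (10) to the modified problem when $|f_j|\le R-1$. Otherwise we use (S1) and $|f_j|+1+4R\le10|f_j|$. This gives

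$$
\psi_j[X_j']_S\le\alpha\psi_j(f_j-\psi_j)+\varepsilon+10\,|f_j|\,\mathbf 1_{|f_j|>R-1}.
$$

The last term has mean at most $cR^{-7}$. Averaging and using (S4), we find

$$
\langle\!\langle\tanh^2q_j\rangle\!\rangle\le cR^{-7}+C\nu.
\tag{S6}
$$

*Conclusion.* If $|q_j|\le1$ and $|f_j|\le R-1$, eq. (10) gives $[(X_j'-\alpha f_j)^2]_S\le2\varepsilon^2+c\tanh^2q_j$. By (S6), the complementary event has block-averaged probability at most $cR^{-7}+C\nu$. On that event we use the bound $(|f_j|+|q_j|+4R)^2$, whose norm $\|\cdot\|_2$ is at most $cR^2$. The Cauchy–Schwarz inequality then yields

$$
\langle\!\langle[(X_j'-\alpha f_j)^2]_S\rangle\!\rangle\le cR^{-3/2}+C\sqrt\nu.
\tag{S7}
$$

Inserting (S7) into (S5) proves (S2). When $\theta=0$, eq. (S3) and the equations of motion also show that the block average of $\|\dot x-X_j'\|_2$ is $O(\nu)$. Hence $\mathcal P_{\rm ac}=\alpha\langle\!\langle f_j^2\rangle\!\rangle$, with the same error as in (S2).

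*Proof of (12).* Here $\theta=0$. Fix a large $R$. Let $\ell\to0$, with $\delta$ dividing the period of the activity, and let $\kappa\to0$. Then $\nu\to0$ and $\langle\!\langle f_j^2\rangle\!\rangle\to\overline{\langle f^2\rangle}$. Finally let $R\to\infty$.

*Engine B with general traps.* Take $\alpha=1/2$ and fix a large $R$. In each block, set $\tau=\tau_{\rm M}$ except during a final stage of duration $\sqrt{\delta\tau_{\rm m}}$, where $\tau=\tau_{\rm m}$. The force is Gaussian with variance at most $T/\tau_{\rm m}$. Before the final stage,

$$
\|f-f_j\|_2^2\le\frac{T}{\tau_{\rm m}}\frac{\delta^2}{\tau_{\rm M}^2}+\frac{2T\delta}{\tau_{\rm M}^2}.
$$

Choose $\ell$ large, then $\tau_{\rm M}/\delta$ large, then $\kappa$ small. The final stage is long compared with $\tau_{\rm m}$ and short compared with $\delta$, so $\langle f_j^2\rangle\to T/\tau_{\rm m}$ and $\nu\to0$. Letting $R\to\infty$ in (S2) gives the second value in (3).

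### B. Optimal harmonic cycle

Take a period $2t_0$, and write $s=t/t_0$ and $\kappa=k(s)/t_0$. For $b>0$, choose

$$
(k,\tau)=\Big(\frac3{s+b},\,\tau_{\rm M}\Big)\ \ \text{for }0<s<1,
\qquad
(k,\tau)=\Big(\frac1{2+b-s},\,\tau_{\rm m}\Big)\ \ \text{for }1<s<2.
$$

For one component, the moments $V=\langle x^2\rangle/t_0^2$, $J=\langle xf\rangle/t_0$ and $F=\langle f^2\rangle$ obey

$$
V'=-2kV+2J+\frac{2\theta}{t_0},
\qquad
J'=-\Big(k+\frac{t_0}\tau\Big)J+F,
\qquad
F'=-\frac{2t_0}\tau\Big(F-\frac T\tau\Big).
$$

The power per component is $\frac14\int_0^2kV'\,ds$.

Let $t_0\to\infty$ and $\tau_{\rm M}/t_0\to\infty$. The periodic solution converges boundedly. On the second branch $J\to0$ and $F\to F_{\rm m}=T/\tau_{\rm m}$, so that $V=V(1)(2+b-s)^2/(1+b)^2$. On the first branch $F$ keeps the value $F_{\rm m}$, and

$$
J=\frac{F_{\rm m}}4\Big[s+b-\frac{b^4}{(s+b)^3}\Big],
\qquad
V=\frac{J^2}{F_{\rm m}}+\frac{V(0)\,b^6}{(s+b)^6}.
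$$

Periodicity gives $V(0)=O(b^2)$, so $kV'$ stays bounded as $b\to0$. It tends to $3F_{\rm m}/8$ on the first branch and to $-F_{\rm m}/8$ on the second. The power per component tends to $F_{\rm m}/16$, which gives the first value in (3).

### C. One coordinate as a memory

For $\lambda=0$, eq. (4) follows from (2). We therefore take $\lambda>0$ and $d\ge2$. The position is now written $(\mathbf x,z)$, with $\mathbf x\in\mathbb R^{d-1}$. We first define a feedback engine with a finite memory, and then reproduce it with a prescribed trap.

*A reference feedback engine.* Place each component $x$ in the potential $\kappa(x-y)^2/2$. Move the centre according to $\dot y=gr-\beta y$, where $r=x-y$ and $g,\beta>0$. This linear system is stable, and the motion of the centre extracts the power $\kappa\langle r\dot y\rangle$. We subtract $\theta(g+\beta)$, which will turn out to be the cost of erasure.

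As $\beta\to0$, the stationary moments satisfy $\langle y^2\rangle=O(1/\beta)$ and

$$
\langle rf\rangle\to\frac T{1+(\kappa+g)\tau},
\qquad
(\kappa+g)\langle r^2\rangle\to\theta+\langle rf\rangle.
$$

The net power therefore tends to $g\langle rf\rangle-g^2\langle r^2\rangle$. Choose $(\kappa+g)\tau=\sqrt{1+1/\lambda}$, and $g=\langle rf\rangle/2\langle r^2\rangle$ in terms of the limiting moments. Then $\kappa>0$, and the limit is $(T/4\tau)(\sqrt{1+\lambda}-\sqrt\lambda)^2$. This is $p_*$ in the present units.

Fix a small $\beta$, and update the centre only at the times $jh$, by the rule $y_j=ay_{j-1}+gh\,x(jh)$ with $a=1-(g+\beta)h$. As $h\to0$, the stationary power converges to its continuous value, and $h^{-1}\ln(1/a)\to g+\beta$. Fix a small $h$.

*Finite memory.* Take a resolution $\varrho$ and a cutoff $R$. Let $s_j(x)$ be $ghx/(\varrho a^j)$ rounded towards zero if $|x|\le R$, and zero otherwise. A cycle consists of $N$ update steps,

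$$
k_j=k_{j-1}+s_j\big(x(jh)\big),
\qquad
y_j=\varrho a^jk_j,
\qquad
k_0=0,
\tag{S8}
$$

followed by a reset step of duration $h$ with $y=0$.

Since $|y_j|\le a|y_{j-1}|+gh|x(jh)|$, we have $\sup\|y\|_4\le\frac g{g+\beta}\sup\|x\|_4$. The equation of motion gives $\sup\|x\|_4\le\sup\|y\|_4+\text{const}$. Both norms are thus bounded independently of $\varrho$, $R$ and $N$. Each update then differs from the linear rule by $O(\varrho+1/R)$ in the norm $\|\cdot\|_2$. The linear system is exponentially stable, so rounding, truncation and resetting change its power by $O(\varrho+1/R+1/N)$.

The integers in (S8) satisfy $|k_j|\le M=\lceil Ra^{-N}/\varrho\rceil$. We encode the $d-1$ components in a single integer $n(\mathbf k)=\sum_{i=1}^{d-1}(2M+1)^{i-1}k^{(i)}$. The number of codes is $L=(2M+1)^{d-1}$, so $\ln L=(d-1)N\ln(1/a)+O(1)$ as $N\to\infty$. It therefore suffices to reproduce this engine at an extra cost of at most $\theta\ln(16L)+o(1)$ per cycle.

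*The trap.* All previous parameters are now fixed, and constants may depend on them. Let $\epsilon\to0$, with $A=\epsilon^{-1/100}$ and $w=\epsilon^{1/10}$. We use the following smooth functions.

- $\Omega_0$ is even and convex, vanishes exactly on $[-1/16,1/16]$, and is quadratic at large arguments.
- $\Omega(Z)=\Omega_1(Z)+\Omega_0(Z/16L)$. Here $\Omega_1\ge0$ is supported in $[-L,L]$ and equals $\Omega_0(Z-n)$ within $1/4$ of each code $n$.
- $\mathbf Y_j(Z)$ is supported in $[-L,L]$ and equals $\varrho a^j\mathbf k$ within $1/4$ of $n(\mathbf k)$.
- $S_j(\mathbf x)=\sum_i(2M+1)^{i-1}s_j(x^{(i)})$, with each jump of $s_j$ smoothed over a layer of width $w$. Its derivatives of order $p$ are $O(w^{-p})$.

During update step $j$, that is for $(j-1)h<t<jh$, we set

$$
U=\frac\kappa2\big|\mathbf x-\mathbf Y_{j-1}(Z)\big|^2+A\,\Omega(Z)+\frac{z^2}2,
\qquad
Z=\frac z\epsilon-\Big(\frac th-j+1\Big)S_j(\mathbf x).
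\tag{S9}
$$

During the reset step, we set

$$
U=\frac\kappa2\mathbf x^2+A\,\Omega_0(Z)+\frac{z^2}2,
\qquad
Z=\frac z{\epsilon\,l(t)},
\tag{S10}
$$

where $l$ decreases exponentially from $16L$ to $1$. This trap is deterministic, periodic and confining.

Call a cycle *successful* if three conditions hold:

1. $|z/\epsilon|\le1/8$ at its start and at its end.
2. Every $\mathbf x(jh)$ avoids the smoothing layers.
3. $Z$ stays within $1/4$ of $n(\mathbf k_{j-1})$ during each update step $j$.

Here $\mathbf k_j$ and $\mathbf y_j$ are computed from the actual trajectory by (S8). In a successful cycle, the redefinition of $Z$ between steps $j$ and $j+1$ adds the integer $S_j=n(\mathbf k_j)-n(\mathbf k_{j-1})$, so the position within the well is unchanged. The jumps of $U$ are then those of the reference engine, except for a further decrease when the wells are removed for the reset.

*Confinement in the wells.* For $|x^{(i)}|>R+1$, the trap force on $x^{(i)}$ is $-\kappa x^{(i)}$ plus a bounded term. All moments of $\mathbf x$ are therefore bounded uniformly in $\epsilon$.

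Let $Q$ be the $Z$-derivative of the first two terms of $U$. By Itô's formula, $Z$ has drift $-\mu Q+O(|Z|)+b$ and noise intensity $2\theta\mu$. Here $\mu$ lies between two constant multiples of $\epsilon^{-2}$, and $\|b\|_p=O(1/\epsilon)$ for all $p$. Consider the following choices of a distance $\Gamma$:

- $\Gamma=(|Z|-2L)_+$ during an update step;
- $\Gamma=(|Z|-3/32)_+$ during the reset;
- $\Gamma=(|Z-n|-3/32)_+$ during an update step, as long as $Z$ is within $1/4$ of the code $n$.

In each case, wherever $\Gamma>0$, the force $-Q$ is restoring and $|Q|\ge cA(1+|Z|)$. Itô's formula and Young's inequality show that, for even $p\ge4$, the drift of $\Gamma^p$ is at most

$$
\epsilon^{-2}\Big\{-cA\,\Gamma^p+CA^{1-p/2}\big(1+|\epsilon b|^p\big)\Big\}.
\tag{S11}
$$

The first two choices give $\|z\|_p=O(\epsilon)$ at all late times, and hence $\|Q\|_p=O(A)$. The second also gives $\langle\Gamma^p\rangle=O(A^{-p/2})$ at the end of each reset, which controls condition 1. For the third choice, $\Gamma$ is continuous across updates until the first failure. Stopping at that failure shows that it is an exit from a well with probability $O(\epsilon^{-2}A^{1-p/2})$. Since $p$ is arbitrary, these two failure probabilities are smaller than any power of $\epsilon$.

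*Cost of the shear.* The work extracted during an update step is $\int\Psi Q\,dt$ with $\Psi=S_j/h$. The extra displacement of $x^{(i)}$ caused by the shear has the same form, with $\Psi=(t/h-j+1)\partial_iS_j$. The equation for $z$ reads

$$
Q\,dt=\epsilon\big\{-dz+(f_z-z)\,dt+\sqrt{2\theta}\,dW_z\big\}.
$$

We multiply by $\Psi$ and integrate $\Psi\,dz$ by parts. There is no cross-variation, because $\mathbf x$ and $z$ have independent noises. In every norm $\|\cdot\|_p$, we have $\Psi=O(1/w)$ and $z=O(\epsilon)$, while the drift and noise amplitude of $\Psi$ are $O(A/w^3)$. Over any part of a step, it follows that

$$
\Big\|\int\Psi Q\,dt\Big\|_p=O\big(\epsilon/w+\epsilon^2A/w^3\big)=O(\epsilon^{9/10}).
\tag{S12}
$$

*Smoothing layers.* During the time $w$ before an update, $x^{(i)}$ changes by a Gaussian increment of variance $2\theta w$, independent of the past, plus a remainder. By (S12), the remainder has mean absolute value $O(w)$, so it exceeds $w^{3/4}$ with probability $O(w^{1/4})$. The Gaussian increment alone brings $x^{(i)}$ within $w^{3/4}$ of one of the finitely many layers with probability $O(w^{1/4})$.

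A cycle thus fails with probability $O(\epsilon^{1/40})$. The jumps of $U$ are $O(A)$ in the norm $\|\cdot\|_2$. Failed cycles therefore contribute $O(A\epsilon^{1/80})=o(1)$ to their mean.

*Cost of the reset.* In (S10), $\partial_tU=h^{-1}\ln(16L)\,z\,\partial_z(A\Omega_0)$. Itô's formula for $z^2$ gives

$$
\langle z\,\partial_z(A\Omega_0)\rangle=\theta+\langle zf_z\rangle-\langle z^2\rangle-\frac12\frac{d\langle z^2\rangle}{dt}.
$$

The reset therefore costs $\theta\ln(16L)+O(\epsilon)$.

*Conclusion.* The difference between $\mathbf Y_{j-1}(Z)$ and $\mathbf y_{j-1}$ is bounded, and vanishes in successful cycles. Together with (S12), this shows that $\mathbf x$ obeys the equation of the finite-memory engine up to an additive error. The integral of this error over any part of a cycle tends to zero in the norm $\|\cdot\|_4$. The moment and stability estimates for that engine thus apply, with an additional error $o(1)$, and the extra cost per cycle is at most $\theta\ln(16L)+o(1)$.

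Choosing successively $\beta$, $h$, the pair $(\varrho,1/R)$, $1/N$ and $\epsilon$ small gives $\sup_U\mathcal P\ge(d-1)p_*$, which completes (4).
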